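# Multiplicative bijections of smooth functions: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan, Faifman and Milman proved that every multiplicative bijection of the complex-valued $C^k$ functions, compactly supported $C^k$ functions, or Schwartz functions is a change of variables, up to complex conjugation. We give a short self-contained proof that treats all $1\le k\le\infty$ at once. The main new step is to factor a polynomial cutoff into linear factors. This replaces the analysis of operators on jet bundles and the theorems of Whitney and Peetre.

## 1. Introduction

Manifolds are Hausdorff and of positive finite dimension. They need not be connected or second countable. Functions take values in a fixed field $\mathbb F=\mathbb R$ or $\mathbb C$.

Let $M$ be a $C^k$ manifold, and let $\mathcal A$ be one of
$$C^k(M),\qquad C^k_c(M),\qquad \mathcal S(\mathbb R^n),$$
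where in the last case $M=\mathbb R^n$ and $k=\infty$. Let $\mathcal B$ be one of these spaces on a $C^k$ manifold $N$. Throughout, $T:\mathcal A\to\mathcal B$ is a bijection satisfying $T(fg)=Tf\cdot Tg$. Neither additivity nor continuity is assumed.

**Theorem.** *Let $1\le k\le\infty$. There is a $C^k$ diffeomorphism $u:M\to N$ such that, on each connected component of $M$, either $(Tf)\circ u=f$ for all $f\in\mathcal A$, or $(Tf)\circ u=\bar f$ for all $f\in\mathcal A$.*

For $\mathcal A=\mathcal B$ this is the main theorem of [AFM]. Components are not mentioned there, but conjugation can clearly be chosen independently on each one. The theorem also gives their characterization of the Fourier transform $\mathcal F$: if a bijection $S$ of $\mathcal S(\mathbb R^n)$ turns convolutions into products, apply the theorem to $S\mathcal F^{-1}$.

### Previous proofs

Milgram [Mi] treated real continuous functions. The real case of the theorem for $C^k(M)$ is due to Mrčun and Šemrl [MS] for $k<\infty$, and to F. and J. Cabello Sánchez [CC] for $k=\infty$. The complex Schwartz case was proved in [AAFM], assuming that $T$ extends to tempered distributions. Lakshmi Lavanya [L] gives elementary arguments under the extra hypothesis of additivity.

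The only proof of the full complex theorem that I know is the one in [AFM], which is also the source cited in the recent note [KM]. That proof:

- obtains the point map from Mrčun's characteristic sequences [Mr];
- reduces to jets by Whitney's extension theorem;
- classifies additive functionals on jet bundles, using a Borel-type construction and the Banach–Sierpiński theorem, and invokes three circle-valued variants of the classification;
- splits $T$ into four operators and analyses each, using Peetre's theorem when $k=\infty$.

### What is new

The contribution here is the proof. Beyond calculus, compactness and bump functions, it uses only two facts: complex polynomials split into linear factors, and the continuous endomorphisms of the circle are the maps $z\mapsto z^\ell$, $\ell\in\mathbb Z$.

We prove one uniform Lipschitz estimate for $T$ itself (Lemma 2). Applied to the powers of a function, it determines $|Tf|$ and settles the real case (Lemma 3). Applied to the linear factors of one explicit polynomial, it shows that $T$ acts pointwise (Lemma 4). No differential operator ever has to be constructed or ruled out.

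Several ingredients are borrowed. Lemma 1 adapts ideas from [Mr] and a finite intersection argument found, for example, in [L]. The gliding hump in Lemma 2 and the smooth cutoff in Lemma 4 are standard in proofs of Peetre's theorem [P]; gliding humps are applied to $\log T\exp$ in [MS] and [AFM]. In Lemma 3, recovering order from multiplication is in the spirit of [Mi] and [CC], the exponent comes from the classical argument for equivalent absolute values, and its evaluation follows [MS]. No result from these papers is assumed.

## 2. The point map

In this section $k=0$ is allowed.

**Lemma 1.** *There is a homeomorphism $u:M\to N$ such that, for all $f,g\in\mathcal A$ and $x\in M$:*

1. *$f(x)\ne0$ if and only if $Tf(u(x))\neq0$;*
2. *$f=g$ near $x$ if and only if $Tf=Tg$ near $u(x)$.*

*Proof.* We have $T0=T(0\cdot T^{-1}0)=0$. So $T$ and $T^{-1}$ preserve the relations $fg=0$ and $ef=f$. The second relation says that $f$ vanishes on $\{e\ne1\}$.

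We first claim that *for each $y\in N$ there is $e\in C_c^k(M)$ with $Te(y)\neq0$.*

If $\mathcal A$ is $C_c^k(M)$ or $\mathcal S(\mathbb R^n)$, choose $E,F\in C_c^k(N)$ with $EF=F$ and $F(y)\ne0$. Then $T^{-1}F$ vanishes off the compact set $\{T^{-1}E=1\}$, which proves the claim.

If $\mathcal A=C^k(M)$, suppose the claim fails at $y$. Choose $H_j\in C_c^k(N)$ with $\max|H_j|\ge j$ and with pairwise disjoint supports converging to $y$. Put $h_j=T^{-1}H_j$. Given $f\in C_c^k(M)$, take $e\in C_c^k(M)$ with $ef=f$. Then $Tf$ vanishes on the neighbourhood $\{Te\ne1\}$ of $y$, so $fh_j=0$ for large $j$. Hence the sum $h=\sum h_j$ is locally finite, and $h\in\mathcal A$. Since $hh_j=h_j^2$, we have $Th=H_j$ wherever $H_j\ne0$. Thus $Th$ is unbounded near $y$, a contradiction.

Now write $x\sim y$ if $fg\ne0$ whenever $f(x)\ne0$ and $Tg(y)\ne0$. This definition is symmetric in $T$ and $T^{-1}$. It is equivalent to each of the conditions
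$$Tg(y)\ne0\ \Rightarrow\ x\in\operatorname{supp}g\quad(\forall g),\qquad\qquad f(x)\ne0\ \Rightarrow\ y\in\operatorname{supp}Tf\quad(\forall f).$$
For fixed $y$, the functions $g$ with $Tg(y)\neq0$ are nonzero and closed under products. So their supports have the finite intersection property, and one of them is compact by the claim. Hence $x\sim y$ for some $x$. By symmetry, every $x$ is related to some $y$.

Let $x\sim y$. If $f=g$ near $x$, choose $e$ with $e(x)\ne0$ and $ef=eg$. Then $Tf=Tg$ on $\operatorname{supp}Te$, and in particular $Tf(y)=Tg(y)$.

If $f(x)\neq0$, choose $g$ with $Tg(y)\ne0$, and then $h$ with $fh=g$ near $x$. Then $Tf(y)\,Th(y)=Tg(y)$, so $Tf(y)\neq0$. By symmetry, $f(x)\ne0$ if and only if $Tf(y)\ne0$.

Consequently $x$ and $y$ determine each other, and $\sim$ is the graph of a bijection $u$ satisfying (1). It maps the basis of open sets $\{f\ne0\}$ onto the basis of open sets $\{Tf\neq0\}$, so it is a homeomorphism. We showed that $f=g$ near $x$ implies $Tf(u(x))=Tg(u(x))$. Applying this at all nearby points, and also to $T^{-1}$, gives (2). ∎

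By (2), $T$ induces multiplicative bijections
$$T:C^k(U)\to C^k(u(U))\qquad(U\subset M\text{ open}),$$
compatible with restriction. To compute $Tf$ near $u(x)$, replace $f$ by any element of $\mathcal A$ that agrees with it near $x$. Properties (1) and (2) persist, and $T1=1$. From now on we apply $T$ freely to locally defined functions, including constants.

## 3. A uniform estimate

Assume $k\ge1$. In a chart, call a family of functions *$C^m$-bounded* on a set if their partial derivatives of orders $0,\dots,m$ are uniformly bounded there.

**Lemma 2.** *Every nonempty open set $W\subset M$ contains a coordinate ball $B$, with $u(B)$ inside a chart, such that the following holds for some integer $1\le m\le k$. If a family of $C^k$ functions is $C^m$-bounded on a neighbourhood of a point $a\in B$, then its image under $T$ is $C^1$-bounded on a neighbourhood of $u(a)$.*

*Proof.* Shrink $W$ so that $W$ and $u(W)$ lie in charts. Let $\|f\|_j$ be the largest supremum norm of a partial derivative of $f$ of order at most $\min(j,k)$. Choose disjoint balls $B_1,B_2,\dots$ in a compact set $K\subset W$. Then for some $j$,
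$$f\in C_c^k(B_j),\quad \|f\|_j\le2^{-j}\qquad\Longrightarrow\qquad\|Tf\|_1\le j.$$
Otherwise choose a counterexample $f_j$ for every $j$. The sum $f=\sum f_j$ is $C^k$, and $Tf=Tf_j$ on $u(B_j)$. So $Tf$ or its gradient is unbounded on the compact set $u(K)$, which is impossible.

Put $B=B_j$ and $m=\min(j,k)$. Given a family that is $C^m$-bounded near $a\in B$, take a bump function $\varphi$ supported close to $a$ with $\varphi(a)\ne0$. Scale it so that $\|\varphi f\|_j\le2^{-j}$ for every $f$ in the family. Near $u(a)$ we have $Tf=T(\varphi f)/T\varphi$, with $C^1$-bounded numerators and a fixed nonvanishing denominator. ∎

Fix such $B$ and $m$. Let $x_1,\dots,x_n$ be the coordinates on $B$, and put $v=(1,0,\dots,0)$.

## 4. The modulus

**Lemma 3.** *The map $u:B\to u(B)$ is a $C^k$ diffeomorphism, and $|(Tf)\circ u|=|f|$ on $B$.*

*Proof.* Fix $x\in B$ and write $\chi(f)=|Tf(u(x))|$. If $|f(x)|<1$, the powers $f^r$, $r\ge1$, are $C^m$-bounded near $x$: their derivatives up to order $m$ are $O(r^mq^r)$ for some $q<1$. By Lemma 2 the numbers $\chi(f)^r$ are bounded. Thus
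$$|f(x)|<1\quad\Longrightarrow\quad\chi(f)\le1.$$
In particular $\chi(2)=2^p$ with $p=p(x)\ge0$.

Now let $|f(x)|=2^s$ with $s\in\mathbb R$. For $r\in\mathbb Z$, apply the implication to $f^r2^{-\lfloor rs\rfloor-1}$. This gives
$$r\log_2\chi(f)\le p\,(\lfloor rs\rfloor+1).$$
Dividing by $r$ and letting $r\to\pm\infty$ yields $\log_2\chi(f)=ps$. Surjectivity of $T$ excludes $p=0$. Since zeros are preserved, we obtain
$$|Tf(u(x))|=|f(x)|^{p(x)}\qquad(x\in B,\ f\in C^k(B)).$$
Here $p=\log_2|T2\circ u|$ is continuous. The formula is symmetric: it holds for $T^{-1}$ with exponent $1/p$.

The coordinates of $u^{-1}$ are the $C^k$ functions $\log|T(2^{x_i})|/\log|T2|$. So $u^{-1}$ is $C^k$ on $u(B)$, and by symmetry $u$ is $C^k$ on $B$. Finally, for $a\in B$ and $f=x_1-a_1$, the $C^1$ function $(Tf)\circ u$ vanishes at $a$. Hence $t^{p(a+tv)}=O(t)$ as $t\downarrow0$, which forces $p(a)\ge1$. By symmetry $1/p(a)\ge1$. ∎

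Identify $u(B)$ with $B$ by this diffeomorphism. Then $T$ is a multiplicative bijection of $C^k(B)$ with $|Tf|=|f|$. Lemma 2 and the mean value inequality give:

> **(L)** If a family $\mathcal G$ is $C^m$-bounded near $a\in B$, there are $C,t_0>0$ such that $|Tg(a+tv)-Tg(a)|\le Ct$ for all $g\in\mathcal G$ and $0<t<t_0$.

**If $\mathbb F=\mathbb R$, we already have $Tf=f$ on $B$.** Indeed, where $f>0$ it is locally a square, so $Tf=|Tf|=f$ there. Also $T(-1)$ is a constant of modulus one different from $T1$, so $T(-1)=-1$.

## 5. The phase

Let $\mathbb F=\mathbb C$. The modulus alone does not settle this case. For example, $f\mapsto f\exp\big(i(\log|f|)'\big)$ is a local, modulus-preserving automorphism of the nowhere vanishing smooth functions on $\mathbb R$. We exclude such behaviour by applying (L) to functions that almost vanish.

**Lemma 4.** *If $a\in B$ and $f(a)=1$, then $Tf(a)=1$.*

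*Proof.* **Special case:** all derivatives of $f-1$ of order less than $m$ vanish at $a$.

Let $\varphi$ be smooth, compactly supported in the open unit ball, and equal to $1$ near $0$. For small $t>0$ put
$$f_t(x)=1+\big(f(x)-1\big)\,\varphi\big((x-a)/t\big).$$
Taylor's formula gives $\partial^\beta(f-1)=O(t^{m-|\beta|})$ on $|x-a|\le t$, for $|\beta|\le m$. So the family $(f_t)$ is $C^m$-bounded, by the Leibniz rule. Since $f_t=f$ near $a$ and $f_t=1$ near $a+tv$, (L) gives $|1-Tf(a)|\le Ct$. Let $t\to0$.

**General case.** We may assume $\partial_1f(a)\ne0$. Otherwise write $f=(fq)/q$ with $q=\exp(x_1-a_1)$, and treat $fq$ and $q$ separately.

Put $h=f-1$. For small $t>0$ put $b=a+tv$ and $\delta=h(b)$, so that $\delta/t\to\partial_1f(a)\neq0$ as $t\to0$. Define
$$P(z)=1+z\big(1-(z/\delta)^m\big)^m,\qquad R=P\circ h.$$
The function $R-f$ is a multiple of $h^m$, and $R-1$ is a multiple of $(h-\delta)^m$. So the special case applies to $R/f$ at $a$ and to $R$ at $b$. It gives
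$$TR(a)=Tf(a),\qquad TR(b)=1.$$
It therefore suffices to show that $TR(b)/TR(a)\to1$ as $t\to0$.

Let $z_1,\dots,z_d$ be the roots of $P$, with multiplicity. Their number $d=m^2+1$ does not depend on $t$. Since $P(0)=1$,
$$R=\prod_{j=1}^d\frac{z_j-h}{z_j},\qquad\text{and hence}\qquad TR=\prod_{j=1}^d\frac{T(z_j-h)}{Tz_j}.$$
Each root satisfies $|z_j|\,|1-(z_j/\delta)^m|^m=1$. This forces $|z_j|<1$ once $|\delta|<1/2$. It also shows that $w=|z_j/\delta|$ satisfies $w(1+w^m)^m\ge1/|\delta|$. Thus $w\to\infty$, that is, $t/|z_j|\to0$.

The constants $z$ and the functions $z-h$, for $|z|\le1$, form a single $C^m$-bounded family near $a$. If $g$ is $z_j$ or $z_j-h$, then $|Tg(a)|=|g(a)|=|z_j|$. So (L) gives
$$\left|\frac{Tg(b)}{Tg(a)}-1\right|\le\frac{Ct}{|z_j|}\longrightarrow0.$$
Applying this to the $2d$ terms in the formula for $TR$ yields $TR(b)/TR(a)\to1$. ∎

Write $\sigma_x(c)=(Tc)(x)$ for $c\in\mathbb C$ and $x\in B$. Each $\sigma_x$ is multiplicative and preserves moduli. Applying Lemma 4 to $f/f(x)$ gives
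$$Tf(x)=\sigma_x(f(x))$$
when $f(x)\ne0$. The identity is trivial when $f(x)=0$.

**Lemma 5.** *For each $a\in B$, the map $\sigma_a$ is the identity or complex conjugation.*

*Proof.* Translate so that $a=0$, and write $\sigma=\sigma_0$.

*Positive numbers.* The $C^1$ function $F=Tx_1$ satisfies $|F|=|x_1|$. So $F(tv)/t$ has a limit $\lambda$ as $t\to0$, and $|\lambda|=1$. For $0<c<1$ and $j\to\infty$,
$$F(c^jv)=\big((Tc)(c^jv)\big)^j=\big(\sigma(c)+O(c^j)\big)^j=\sigma(c)^j\,(1+o(1)).$$
Hence $(\sigma(c)/c)^j\to\lambda\neq0$, which forces $\sigma(c)=c$. By multiplicativity, $\sigma$ fixes every positive number.

*The unit circle.* The functions $1+w-(w/|w|)x_1$, for complex $0<|w|<1$, are $C^m$-bounded near $0$. They take the value $1+w$ at $0$ and the value $1$ at $|w|v$. So (L) gives $|\sigma(1+w)-1|\le C|w|$ for small $w$. Thus $\sigma$ restricts to a continuous endomorphism $z\mapsto z^\ell$ of the circle.

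If $\omega$ is a root of unity, then $T\omega$ is continuous with finitely many values, so it is constant on $B$. Therefore $\sigma(\omega)=1$ implies $T\omega=T1$, and so $\omega=1$. Hence $\ell=\pm1$. ∎

## 6. Proof of the theorem

Let $M_+$ be the set of $x\in M$ such that $Tf(u(x))=f(x)$ for all $f\in\mathcal A$. Define $M_-$ in the same way with $\overline{f(x)}$. Both sets are closed.

By Sections 3–5, every nonempty open set contains a ball lying in $M_+\cup M_-$. So $M_+\cup M_-=M$. The two sets coincide if $\mathbb F=\mathbb R$ and are disjoint if $\mathbb F=\mathbb C$. In either case each component of $M$ lies in one of them.

For real-valued $f\in C_c^k(M)$, the function $f\circ u^{-1}=Tf$ is $C^k$. Coordinate functions agree locally with such $f$, so $u^{-1}$ is $C^k$ everywhere. By symmetry, so is $u$. ∎

## 7. Complement: continuous functions

The companion results of [Mi] and [AFM] for $k=0$ also follow quickly from Lemma 1. This section is not used above.

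**Proposition.** *Let $k=0$. There are a homeomorphism $u:M\to N$, a continuous $p:M\to\mathbb F$ with $\operatorname{Re}p>0$, and a locally constant $\varepsilon:M\to\{\pm1\}$ such that*
$$(Tf)\circ u=|f|^{p}\,(f/|f|)^{\varepsilon}\qquad(f\in\mathcal A),$$
*where the right side is read as $0$ at the zeros of $f$.*

*Proof.* By Lemma 1 we may identify $N$ with $M$ and let $T$ act on $C(M)$. Put $\sigma_x(c)=(Tc)(x)$.

Suppose that $x_j\to x$, $f_j\in C(M)$ and $f_j(x_j)\to c$. We claim that $Tf_j(x_j)$ converges. By continuity of $f_j$ and $Tf_j$, we may move the $x_j$ slightly so that they are distinct and different from $x$. Choose cutoffs $\varphi_j$, equal to $1$ near $x_j$, with disjoint supports and with $\sup|\varphi_j(f_j-c)|\to0$. Then $f=c+\sum\varphi_j(f_j-c)$ is continuous, and $Tf_j(x_j)=Tf(x_j)$ converges.

Interlacing the sequence $(x_j,f_j)$ with the constant sequence $(x,c)$ shows that the limit is $\sigma_x(c)$. Taking $(x_j,f_j)=(x,g)$ gives $Tg(x)=\sigma_x(g(x))$ for every $g$. Taking constant functions $f_j$ shows that $\sigma_x(c)$ is jointly continuous in $(x,c)$.

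The same applies to $T^{-1}$, so each $\sigma_x$ is a continuous multiplicative bijection of $\mathbb F$. Hence $\sigma_x(z)=z^{\varepsilon(x)}$ for $|z|=1$, with $\varepsilon(x)=\pm1$, and $\sigma_x(e^s)=e^{sp(x)}$ for $s\in\mathbb R$. Continuity at $0$ gives $\operatorname{Re}p(x)>0$.

The number $p(x)$ is the endpoint of the continuous logarithm, starting at $0$, of the path $s\mapsto\sigma_x(e^s)$, $0\le s\le1$. So it depends continuously on $x$. In the complex case, continuity of $\sigma_x(i)=\varepsilon(x)i$ makes $\varepsilon$ locally constant. In the real case take $\varepsilon=1$. ∎
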